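\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_w}
\newcommand{\nw}[1]{\|#1\|_w}
\newcommand{\tp}{^{\intercal}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\Succ}{\mathrm{Succ}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\CLS}{\mathsf{CLS}}
\newcommand{\PLS}{\mathsf{PLS}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}

\title{Counting and Finding Eigenvectors of Hypergraph Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

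\begin{document}
\maketitle

\begin{abstract}
Spectral algorithms for hypergraphs use non-linear Laplacians, for which two basic questions have been open: how many eigenvalues there are, and whether a useful eigenvector can be computed efficiently. We show that the largest possible number of eigenvalues of the hypergraph Laplacian on $n$ vertices is exactly $(F_n+1)/2$, where $F_n$ is the $n$-th ordered Bell number. For this operator, and for the signless operator used to find bipartite components, we prove that normalised heat diffusion always converges to an eigenvector, but that its limit is $\PSPACE$-hard to predict. Finding an eigenvector at least as good as a given vector is $\PLS$-complete, and finding any eigenvector whose eigenvalue is within an exponential factor of the optimum is $\CLS$-hard. All the lower bounds hold for weighted hypergraphs of rank three.
\end{abstract}

\section{Introduction}
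Spectral graph algorithms rest on three facts of linear algebra: the Laplacian of an $n$-vertex graph has at most $n$ eigenvalues, heat diffusion leads to an eigenvector, and eigenvectors can be computed in polynomial time. For hypergraphs, the operators that satisfy Cheeger inequalities are non-linear. The Laplacian $\mathbf L_H$ of Chan, Louis, Tang and Zhang~\cite{CLTZ} detects sparse cuts, and the signless operator $\mathbf J_H$ of Macgregor and Sun~\cite{MS} detects almost bipartite components. This paper determines what becomes of the three facts for these operators.

\subsection{Our contribution}
First, we count the eigenvalues. Chan et al.\ found two eigenvalues of $\mathbf L_H$ and asked whether there are others. Macgregor and Sun gave an example with three, and recorded that the number is unknown in general. We prove that the maximum over weighted hypergraphs on $n$ vertices is exactly
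\[
\frac{F_n+1}{2}\;=\;2,\ 7,\ 38,\ 271,\ 2342,\ \dots\qquad(n=2,3,4,5,6,\dots),
\]
where $F_n\sim n!/(2(\ln 2)^{n+1})$ is the number of ordered partitions of an $n$-element set. Edges of rank two and three suffice to attain it. The operator $\mathbf J_H$ has at most $F_n$ eigenvalues (Theorem~\ref{thm:count}).

Secondly, we prove that for both operators the normalised diffusion converges to a single eigenvector, however ties inside the hyperedges are resolved (Theorem~\ref{thm:conv}).

Thirdly, we show that the eigenvectors relevant to clustering are hard to compute. Let $\gamma_H$ be the least eigenvalue, disregarding the constant eigenvector of $\mathbf L_H$. It was known that $\gamma_H$ is hard to approximate~\cite{CLTZ,MS}, and this motivates settling for \emph{some} eigenvector with a small eigenvalue. We prove the following for both operators, in rank three (Theorems~\ref{thm:gap} and~\ref{thm:pls}).
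\begin{itemize}
\item It is $\CLS$-hard to find any eigenvector with eigenvalue at most $2^{\poly(n)}\gamma_H$.
\item It is $\PLS$-complete to find an eigenvector whose Rayleigh quotient is no larger than that of a given vector.
\item It is $\PSPACE$-hard to decide on which side of the final cut the diffusion places a given vertex.
\end{itemize}
The first two statements concern accuracy $\epsilon$ with $\epsilon$ written in binary, and the hardness extends to exact eigenvectors. In rank two, eigenvectors are computed to such accuracy in polynomial time. In rank three, a \emph{vector} with Rayleigh quotient $O(\gamma_H)$ for $\mathbf L_H$ is still easy to find~\cite{CLTZ}, so the difficulty lies in the eigenvector equation itself.

These results also fix the scope of the main theorem of~\cite{MS}. It states that an eigen-pair of $\mathbf J_H$, with eigenvalue at most the least one of the clique reduction, can be found in time polynomial in the input size and $1/\epsilon$. The analysis given there concerns an approximate notion of convergence. We show that neither an exact eigen-pair in polynomial time nor a running time polynomial in $\log(1/\epsilon)$ is possible, unless all of $\CLS$ is solvable in polynomial time.

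\subsection{Related work}
Li and Milenkovic~\cite{LM} construct $n$ variational eigenvalues, counted with multiplicity, for submodular hypergraphs. The survey~\cite{DTZ} discusses the size of other non-linear spectra. Colbrook~\cite{Col} recently proved that graph $p$-Laplacians have finite spectra, and obtained exponentially many eigenvalues from weighted complete graphs. Our lower bound likewise perturbs the weights of a complete structure.

The hypergraph heat equation is studied as a subgradient flow in~\cite{ACDOT,IMTY,IU}, and hypergraph Laplacian systems can now be solved in almost-linear time~\cite{Yos}. Bungert and Burger~\cite{BB} relate asymptotic profiles of convex homogeneous flows to eigenvectors. Our convergence proof follows the method of \L ojasiewicz~\cite{Loj} with an explicit gradient inequality, and needs no convexity.

The class $\PLS$ of local search problems is due to~\cite{JPY}, and $\PSPACE$-hardness of the optimum reached from a given start is a known phenomenon in discrete local search~\cite{PSY}. The class $\CLS=\mathsf{PPAD}\cap\PLS$ captures gradient descent on bounded polytopes~\cite{FGHS1}, while unconstrained stationary points are $\PLS$-complete~\cite{HZ}. Our $\CLS$-hardness proof starts from the theorem of Fearnley, Goldberg, Hollender and Savani on quadratic programs~\cite{FGHS2}.

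\subsection{Organisation}
Section~\ref{sec:prelim} defines the operators. Sections~\ref{sec:count} and~\ref{sec:conv} treat the number of eigenvalues and convergence. Section~\ref{sec:hard} states the hardness results and builds their common tool, and Sections~\ref{sec:gap} and~\ref{sec:pls} prove them.

\section{Preliminaries}\label{sec:prelim}
\paragraph{Hypergraphs.}
Let $H=(V,E,w)$ have $n$ vertices, positive weights, no isolated vertex and no edge of rank less than two. Let $d(v)=\sum_{e\ni v}w(e)$, let $D$ be the diagonal degree matrix, and put $\ip fg=f\tp Dg$. We write $|x|$ for the Euclidean norm. A sign $\sigma$ selects the operator: $\sigma=-1$ for $\mathbf L_H$ and $\sigma=+1$ for $\mathbf J_H$. Define
\[
\Delta_f(e)=\max_{v\in e}f(v)+\sigma\min_{v\in e}f(v),\qquad
Q(f)=\sum_e w(e)\Delta_f(e)^2,\qquad R(f)=\frac{Q(f)}{\nw f^2}.
\]
A vector $f\ne0$ is \emph{admissible} if $\sigma=+1$, or if $\sigma=-1$ and $\ip f\one=0$. The minimum of $R$ over admissible vectors is $\gamma_H$.

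\paragraph{The operators.}
Let $S_f(e)$ and $I_f(e)$ be the sets of vertices of $e$ where $f$ is largest and smallest. Put
\[
\A(f)=\Big\{\sum_e w(e)\Delta_f(e)\,(a_e+\sigma b_e)\Big\},
\]
where $a_e$ and $b_e$ range over the probability vectors supported on $S_f(e)$ and $I_f(e)$. The map $\A$ has compact convex values and a closed graph, and $\A(cf)=c\A(f)$ for all real $c$. An \emph{eigen-pair} is a pair $(\lambda,f)$ with $f\neq0$ and $\lambda Df\in\A(f)$. A \emph{diffusion} is a locally absolutely continuous curve with $\dot f_t\in-D^{-1}\A(f_t)$ almost everywhere. A diffusion exists from every starting vector, by the standard existence theorem for differential inclusions~\cite{Fil}.

Both $\mathbf L_Hf$ and $\mathbf J_Hf$ are obtained by splitting $w(e)$ among the pairs in $S_f(e)\times I_f(e)$, so they lie in $\A(f)$. Our upper bounds, convergence theorem and hardness results therefore apply to every splitting rule. For $\sigma=-1$ the map $\A$ is the subdifferential of the convex function $Q/2$, so the diffusion is unique and is that of~\cite{CLTZ}. If $\lambda Df\in\A(f)$, then $e^{-\lambda t}f$ is this diffusion, and hence $\mathbf L_Hf=\lambda Df$. Thus our eigen-pairs are exactly those of $D^{-1}\mathbf L_H$.

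\paragraph{Types.}
The \emph{type} of $f$ is the ordered partition $\pi$ of $V$ into its level sets, listed by decreasing value. Let $K_\pi$ be the cone of vectors of type $\pi$, and $U_\pi$ the space of vectors constant on each block. Choose $s_e$ and $i_e$ in the first and last blocks meeting $e$. Let $L_\pi$ be the self-adjoint operator on $(U_\pi,\ip\cdot\cdot)$ with quadratic form $\sum_e w(e)(g(s_e)+\sigma g(i_e))^2$. This form equals $Q$ on the closure of $K_\pi$. Directly from the definitions,
\begin{equation}\label{eq:proj}
g\tp\xi=\ip g{L_\pi f}\qquad\text{for all }f\in K_\pi,\ \xi\in\A(f),\ g\in U_\pi .
\end{equation}
In particular $f\tp\xi=Q(f)$. An eigenvector of type $\pi$ is an eigenvector of $L_\pi$, and its eigenvalue is $R(f)$.

\section{The number of eigenvalues}\label{sec:count}
\begin{theorem}\label{thm:count}
For every $n\ge2$, the maximum number of distinct eigenvalues of the hypergraph Laplacian on $n$ vertices is $(F_n+1)/2$. It is attained by a hypergraph of rank at most three. For $\sigma=+1$ there are at most $F_n$ eigenvalues.
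\end{theorem}

\subsection{The upper bounds}
Let $f,g$ be non-constant eigenvectors of the same type $\pi$ with different eigenvalues. They are eigenvectors of $L_\pi$, so $\ip fg=0$. Since they order the vertices in the same way, Chebyshev's sum identity gives
\[
\nw\one^2\ip fg-\ip f\one\ip g\one=\sum_{\{u,v\}}d(u)d(v)\,(f(u)-f(v))(g(u)-g(v))>0 .
\]
Hence $\ip f\one$ and $\ip g\one$ have strictly opposite signs, and each type carries at most two eigenvalues. For $\sigma=-1$, an eigenvector with non-zero eigenvalue is admissible because $\one\tp\xi=0$, so each type carries at most one non-zero eigenvalue.

Negating a vector reverses its type. The $F_n-1$ types with at least two blocks thus form $(F_n-1)/2$ pairs, and the two types of a pair carry the same eigenvalues. Adding the eigenvalue $0$ when $\sigma=-1$, or the possible eigenvalue of $\one$ when $\sigma=+1$, proves both bounds.

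\subsection{The lower bound}
Let $\sigma=-1$. A single edge settles $n=2$, so let $n\ge3$. Give every pair weight $1$ and every triple weight $\kappa>0$, and call these weights $w_0$. As $\kappa\to0$, the quotient $R$ tends to $n/(n-1)$ uniformly on admissible vectors. Fix $\kappa$ so small that $R<n/(n-2)$ on them. Write $\bar\xi(f)$ for the element of $\A(f)$ in which all $a_e$ and $b_e$ are uniform. Under $w_0$ it is constant on the level sets of $f$, by symmetry.

\begin{lemma}\label{lem:every}
Let $\pi$ have at least two blocks. For all weights $w$ near $w_0$ there is an eigen-pair $(\lambda_\pi(w),f_\pi(w))$ of type $\pi$, depending smoothly on $w$, with $\lambda_\pi(w)>0$.
\end{lemma}
\begin{proof}
Take $w=w_0$, and let $f$ maximise $R$ over the admissible vectors in the closure of $K_\pi$. We claim that $f\in K_\pi$. Otherwise some level set $X\ne V$ of $f$ is a union of several consecutive blocks. Let $X_1$ be the first of them, let $X_2=X\setminus X_1$, and put $h=\one_{X_1}/|X_1|-\one_{X_2}/|X_2|$. For small $t>0$ the vector $f+th$ is admissible and lies in the closure of $K_\pi$. Also $\ip fh=0$. The right derivative of $Q/2$ along $h$ is
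\[
\sum_e w(e)\Delta_f(e)\Big(\max_{S_f(e)}h-\min_{I_f(e)}h\Big)\;>\;h\tp\bar\xi(f)=0 .
\]
The inequality is strict because of a triple that meets each of $X_1$, $X_2$ and $V\setminus X$. So $R$ increases, a contradiction.

Thus $f$ is a local maximiser of the Rayleigh quotient of $L_\pi$ on $U_\pi\cap\one^\perp$. It is therefore a top eigenvector of $L_\pi$, with eigenvalue $\lambda>0$. This eigenvalue is simple: otherwise a half-circle from $f$ to $-f$ in the eigenspace would meet the boundary of $K_\pi$ in another maximiser. Since $D^{-1}\bar\xi(f)\in U_\pi$, equation~\eqref{eq:proj} gives $\bar\xi(f)=\lambda Df$.

For $w$ near $w_0$, the simple eigen-pair of $L_\pi$ continues smoothly, with $f\in K_\pi$. The vector $\lambda Df-\bar\xi(f)$ is then small, and by~\eqref{eq:proj} it sums to zero on each block. So it is a small combination of vectors $\one_u-\one_v$ with $u,v$ in a common block. For each such pair pick $z$ outside that block. The triple $e=\{u,v,z\}$ has $\Delta_f(e)>0$, and $\{u,v\}$ is $S_f(e)$ or $I_f(e)$. Shifting probability between $u$ and $v$ in this triple adds any small multiple of $\one_u-\one_v$ to $\bar\xi(f)$. Different pairs use different triples, so $\lambda Df\in\A(f)$.
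\end{proof}

It remains to separate the eigenvalues. With $f=f_\pi$ normalised by $\nw f=1$, first-order perturbation gives
\[
\frac{\partial\lambda_\pi}{\partial w(\{u,v\})}=(f(u)-f(v))^2-\lambda_\pi\,(f(u)^2+f(v)^2).
\]
Suppose that $\lambda_\pi$ and $\lambda_{\pi'}$ have the same value $\lambda$ and the same gradient at $w_0$. Put $Y=f_\pi f_\pi\tp-f_{\pi'}f_{\pi'}\tp$. All degrees are equal, so $Y\one=0$ and $\operatorname{tr}Y=0$. Equality of the gradients says that
\[
2Y_{uv}=(1-\lambda)(Y_{uu}+Y_{vv})\qquad(u\ne v).
\]
Summing over $v\ne u$ gives $\big(2+(1-\lambda)(n-2)\big)Y_{uu}=0$. Since $\lambda\ne n/(n-2)$, the diagonal of $Y$ vanishes, and then $Y=0$. Hence $f_\pi=\pm f_{\pi'}$, and $\pi'$ is $\pi$ or its reverse.

For every other pair of types, the zero set of $\lambda_\pi-\lambda_{\pi'}$ is therefore nowhere dense near $w_0$. Weights outside these finitely many sets give $(F_n-1)/2$ distinct positive eigenvalues, in addition to $0$. This proves Theorem~\ref{thm:count}.\qed

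\section{Convergence of the diffusion process}\label{sec:conv}
\begin{theorem}\label{thm:conv}
For either $\sigma$ and every diffusion with $f_0$ admissible, $f_t$ stays admissible and $R(f_t)$ is non-increasing. Moreover, $u_t=f_t/\nw{f_t}$ converges to an eigenvector, at an exponential rate that may depend on the diffusion.
\end{theorem}
\begin{proof}
We have $\nw{\dot f_t}=O(\nw{f_t})$, so $f_t\ne0$. For $\sigma=-1$ the quantity $\ip{f_t}\one$ is conserved. Write $R_t=R(u_t)$. Almost everywhere,
\[
\dot u_t=-(D^{-1}\xi_t-R_tu_t)\qquad\text{for some }\xi_t\in\A(u_t).
\]
The derivative of an absolutely continuous function vanishes almost everywhere on its zero set. Applying this to differences of coordinates shows that, for almost every $t$, we have $\dot u_t\in U_\pi$, where $\pi$ is the type of $u_t$. By~\eqref{eq:proj},
\[
\dot u_t=-(L_\pi u_t-R_tu_t),\qquad \dot R_t=2\ip{\dot u_t}{L_\pi u_t}=-2\nw{\dot u_t}^2 .
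\]
Let $\lambda=\lim R_t$. Choose $\lambda'>\lambda$ so that none of the finitely many operators $L_\pi$ has an eigenvalue in $(\lambda,\lambda')$. Then $(L_\pi-\lambda)(L_\pi-\lambda')$ is positive semidefinite, which gives
\[
\nw{\dot u_t}^2=\nw{L_\pi u_t}^2-R_t^2\ \ge\ (R_t-\lambda)(\lambda'-R_t).
\]
Hence $R_t-\lambda$ decays exponentially. By Cauchy--Schwarz, $\int_t^{t+1}\nw{\dot u}\le\sqrt{(R_t-\lambda)/2}$, so $u_t$ converges exponentially to some $u_\infty$. Along some sequence of times $\dot u_t\to0$, and the closed graph of $\A$ gives $\lambda Du_\infty\in\A(u_\infty)$.
\end{proof}

In particular, $\gamma_H$ is an eigenvalue, and every admissible $f_0$ has an eigenvector with eigenvalue at most $R(f_0)$.

\section{The complexity of finding an eigenvector}\label{sec:hard}
All numerical inputs, including weights and $\epsilon$, are rationals written in binary. An \emph{$\epsilon$-eigenvector} is an admissible $f$ such that $\nw{D^{-1}\xi-R(f)f}\le\epsilon\nw f$ for some $\xi\in\A(f)$. A vector $\tilde f$ is \emph{$\epsilon$-close} to $f$ if $\nw{\tilde f-f}\le\epsilon\nw f$.

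\begin{theorem}\label{thm:gap}
Fix either $\sigma$ and any polynomial $p$ with non-negative integer coefficients. Given a connected hypergraph $H$ of rank three and $\epsilon>0$, it is $\CLS$-hard to find a vector that is $\epsilon$-close to an $\epsilon$-eigenvector $f$ with $R(f)\le2^{p(n)}\gamma_H$.

For $\sigma=+1$, the same holds if $2^{p(n)}\gamma_H$ is replaced by the least eigenvalue of the normalised signless Laplacian of the clique reduction of $H$.
\end{theorem}
Here the clique reduction replaces each edge $e$ by a clique with edge weights $w(e)/(|e|-1)$.

\begin{theorem}\label{thm:pls}
Fix either $\sigma$.
\begin{enumerate}
\item Given $H$, an admissible $f_0$ and $\epsilon>0$, finding an $\epsilon$-eigenvector $f$ with $R(f)\le R(f_0)+\epsilon$ is $\PLS$-complete. It is $\PLS$-hard even to find a vector $\epsilon$-close to one.
\item Given $H$, an admissible $f_0$ and a vertex $v$, it is $\PSPACE$-hard to decide the sign of $u_\infty(v)$. This holds under the promise that the sign is non-zero and is the same for all diffusions from $f_0$.
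\end{enumerate}
Both hardness statements hold for connected hypergraphs of rank three.
\end{theorem}

Each construction below has a parameter ($M$, $\delta$ or $\theta$) that is chosen last. The notation $O(\cdot)$ hides factors independent of that parameter and at most $2^{\poly(L)}$, where $L$ is the bit length of the data fixed earlier. So a sufficiently large or small value of the parameter has polynomial bit length.

\subsection{Simulating networks by hypergraphs}
A hypergraph has positive weights, and its edges act only on coordinates. We first show that the low part of its spectrum can simulate arbitrary quadratic forms, and edges acting on arbitrary linear forms.

A \emph{network} of dimension $k$ consists of a symmetric $k\times k$ matrix $A$ and a set $P$ of \emph{ports}. Each port $p$ has a \emph{stiffness} $W_p>0$ and a vector $\ell_p\in\R^k$. The ports are partitioned into weighted triples, which form a hypergraph $\T$. For $x\in\R^k$ and $y\in\R^P$ the energy is
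\[
\En(x,y)=x\tp Ax+\sum_pW_p(y_p-\ell_p\cdot x)^2+Q_\T(y).
\]
A pair $(x,y)$ with $|x|=1$ is an \emph{$\eta$-equilibrium with multiplier $\mu$} if some $\zeta\in\A_\T(y)$ satisfies
\begin{align}
\Big\|Ax+\sum_p\zeta_p\ell_p-\mu x\Big\|_\infty&\le\eta,\label{eq:E1}\\
|W_p(y_p-\ell_p\cdot x)+\zeta_p|&\le\eta\qquad(p\in P).\label{eq:E2}
\end{align}
These conditions are preserved by negating $(x,y,\zeta)$. Call $k\ge3$ \emph{suitable} if it is a power of two when $\sigma=+1$, or one less than a power of two when $\sigma=-1$.

\begin{lemma}\label{lem:sim}
Given a rational network of suitable dimension, $C\ge1$ and $\eta>0$, one can compute in polynomial time a connected hypergraph $H$ of rank three with $P\subset V$, numbers $B\ge1$, $m\ge1/\eta$ and $\kappa>0$, and a linear map $f\mapsto(x(f),y(f))$ with $y(f)=f|_P/\kappa$. The number of vertices does not depend on $C$ or $\eta$. With $\epsilon=m^{-2}$, the following hold.
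\begin{enumerate}
\item[(a)] From any rational $(x,y)$ with $x\ne0$ one can compute an admissible $f$ with $x(f)=x$ and $mR(f)\le B+\En(x,y)/|x|^2$. Moreover $\gamma_H\le2B/m$. For $\sigma=+1$, the least normalised eigenvalue of the clique reduction is also at most $2B/m$.
\item[(b)] If $f$ is admissible and $R(f)\le2CB/m$, then $x(f)\ne0$. Scale $f$ so that $|x(f)|=1$, and put $\mu=mR(f)-B$. Then $\En(x(f),y(f))\le\mu+\eta$, and $|x(\tilde f)-x(f)|\le\eta$ for every $\tilde f$ that is $\epsilon$-close to $f$.
\item[(c)] If this $f$ is an $\epsilon$-eigenvector, then $(x(f),y(f))$ is an $\eta$-equilibrium with multiplier $\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Construction.} Let $U$ be a Boolean cube with $k$ points if $\sigma=+1$, and $k+1$ points if $\sigma=-1$. For $u\in U$, let $\chi(u)\in\{\pm1\}^k$ list the values of the Walsh characters at $u$, omitting the constant character if $\sigma=-1$. The vertices of $H$ are the ports and the \emph{terminals} $Z=\{u^+,u^-:u\in U\}$. Choose $\kappa$ with $\kappa\|\ell_p\|_1\le1/2$ for all $p$. Write $g_u=\chi(u)\cdot x$, and let $\iota(x,y)$ take the values
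\[
g_u\ \text{ at }u^+,\qquad -\sigma g_u\ \text{ at }u^-,\qquad \kappa y_p\ \text{ at }p .
\]
The map $x(f)=\frac12\E_u\big[(f(u^+)-\sigma f(u^-))\chi(u)\big]$ recovers $x$ from $\iota(x,y)$. Put $c_{u^+}=-\sigma\chi(u)$ and $c_{u^-}=\chi(u)$, so that the value at a terminal $v$ is $-\sigma c_v\cdot x$. For either $\sigma$, a uniformly random terminal has $\E c_v=0$ and $\E c_vc_v\tp=I$.

There are four kinds of edges. We compute their energies at $\iota(x,y)$.
\begin{itemize}
\item Each triple of $\T$ is included, with its weight divided by $\kappa^2$. These edges contribute $Q_\T(y)$.
\item Each port $p$ is joined to each terminal $v$ with weight $W_p(1+\kappa\ell_p\cdot c_v)/(\kappa^2|Z|)$. The edges at $p$ contribute $W_p(y_p-\ell_p\cdot x)^2$ plus a quadratic form in $x$ alone.
\item Terminals belonging to distinct $u,u'\in U$ are joined. Per unit weight, these edges contribute $(g_u-g_{u'})^2$ or $(g_u+\sigma g_{u'})^2$. Such forms span all quadratic forms in $x$, because $g$ ranges over $\R^U$ or over its mean-zero subspace and $|U|\ge4$. Their sum is a positive multiple of $|x|^2$. Linear algebra therefore gives positive weights, and a number $B\ge1+|\En(e_1,0)|$, for which the energy $Q_0$ of the first three kinds of edges satisfies
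\begin{equation}\label{eq:Q0}
Q_0(\iota(x,y))=B|x|^2+\En(x,y).
\end{equation}
\item Each \emph{heavy} edge $\{u^+,u^-\}$ has weight $M$. It contributes nothing.
\end{itemize}
Put $m=M|Z|$. By Bessel's inequality, $\nw f^2\ge m|x(f)|^2$ for every $f$.

\emph{Part (a).} Take $f=\iota(x,y)$. If $\sigma=-1$, subtract its weighted mean, which changes neither $Q(f)$ nor $x(f)$. The bound follows from~\eqref{eq:Q0}. For the other claims use $\iota(e_1,0)$. This vector vanishes on every triple, so it has the same Rayleigh quotient in the clique reduction.

\emph{Part (b).} First scale so that $\nw f^2=m$. Then the terminal values are $O(1)$, and $Q(f)\le2CB=O(1)$. The edges from ports to terminals show that the port values are $O(1)$. The heavy edges give $f(u^+)+\sigma f(u^-)=O(M^{-1/2})$. If $\sigma=-1$, admissibility also gives $\sum_{v\in Z}f(v)=O(1/M)$. Consequently, with $(x,y)=(x(f),y(f))$,
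\[
f=\iota(x,y)+O(M^{-1/2}),\quad\text{with equality on }P,\qquad \nw f^2=m\big(|x|^2+O(M^{-1/2})\big).
\]
Thus $|x|=1+O(M^{-1/2})$, and these estimates persist when we rescale to $|x|=1$. Now
\[
mR(f)\ge Q_0(f)-O(M^{-1/2})=B+\En(x,y)-O(M^{-1/2}).
\]
Also $|x(\tilde f)-x(f)|\le\nw{\tilde f-f}/\sqrt m=O(\epsilon)$.

\emph{Part (c).} Let $\xi$ witness that $f$ is an $\epsilon$-eigenvector. Its part from the triples is $\zeta/\kappa$ for some $\zeta\in\A_\T(y)$. Test $\xi$ against $\varphi=\iota(x',y')$, where $(x',y')$ is a coordinate vector. The heavy edges contribute exactly zero, and the other edges of rank two act linearly. By~\eqref{eq:Q0}, up to errors $O(M^{-1/2})$,
\begin{align*}
\varphi\tp\xi&=B\,x'\cdot x+x'\cdot Ax+\sum_pW_p(y_p-\ell_p\cdot x)(y'_p-\ell_p\cdot x')+\zeta\cdot y',\\
R(f)\ip\varphi f&=(B+\mu)\,x'\cdot x .
\end{align*}
The left sides differ by at most $\epsilon\nw\varphi\nw f=O(1/M)$. Taking $x'=0$ gives~\eqref{eq:E2} with error $O(M^{-1/2})$. Taking $y'=0$ and substituting that estimate gives~\eqref{eq:E1} with the same order of error. Finally, choose $M$ large.
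\end{proof}

\subsection{Quadratic programs}
Let $\clip$ denote the projection onto $[-1,1]$, applied coordinatewise. A point $z\in[-1,1]^N$ is a \emph{$\tau$-KKT point} of $q$ if, for all $i$,
\[
z_i>-1\ \Rightarrow\ \partial_iq(z)\le\tau,\qquad\quad z_i<1\ \Rightarrow\ \partial_iq(z)\ge-\tau .
\]
We use the following result, rescaled from the box $[0,1]^N$.
\begin{theorem}[\cite{FGHS2}]\label{thm:fghs}
Given a rational quadratic polynomial $q$ and $\tau>0$ in binary, finding a $\tau$-KKT point of $q$ is $\CLS$-complete.
\end{theorem}

\section{Proof of Theorem~\ref{thm:gap}}\label{sec:gap}
We start from a diagonal matrix, whose eigenvectors are the coordinate vectors, and plant a copy of the quadratic program next to each of them. Then every equilibrium solves the program.

\subsection{A gadget with either sign}
\begin{lemma}\label{lem:gadget}
Let $j\in[k]$ and $c\ne0$, and let $a\in\R^k$ have $a_j=0$ and $\|a\|_1\le1$. For small $\delta>0$ there are a weighted triple of ports and a symmetric matrix $A'$ with the following property. Suppose that $|x|=1$ and that~\eqref{eq:E2} holds on the triple with $\eta=\delta^5$. Put $s=a\cdot x$, $t=x_j$ and $r=|s|+|t|+\delta$. Then the \emph{force} $A'x+\sum_{p=1}^3\zeta_p\ell_p$ equals $\phi a+\psi e_j$, where
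\begin{enumerate}
\item[(i)] $|\phi|+|\psi|=O(\delta r)$;
\item[(ii)] if $t=1-O(\delta^2)$ and $s=O(\delta)$, then $\phi=c\,\delta\clip(s/\delta)+O(\delta^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Multiplying the weight, the stiffnesses and $A'$ by $|c|$ reduces the claim to $c=\pm1$, with errors $O(\delta^5)$ in~\eqref{eq:E2}. In both cases we take $W_1=1$ and $W_2=W_3=\delta^{-5}$. The weight will be at most $1/\delta$, and every $\ell_p\cdot x$ will be $O(r)$. Write $\Delta$ for the value of $\Delta_y$ on the triple.

At a port with largest $|y_p|$ we have $y_p\zeta_p\ge0$. So~\eqref{eq:E2} gives $y=O(r)$. Hence $\zeta=O(1/\delta)$, and $y_p=\ell_p\cdot x+O(\delta^4)$ for $p=2,3$.

\emph{The case $c=1$.} Take weight $2\delta$ and
\[
\ell_1=a+(1+\delta)e_j,\qquad\ell_2=e_j,\qquad\ell_3=0,\qquad A'=-\delta(ae_j\tp+e_ja\tp).
\]
Then $\phi=\zeta_1-\delta t$ and $\psi=(1+\delta)\zeta_1+\zeta_2-\delta s$. Since $\zeta=O(\delta r)$, part~(i) follows.

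Under the hypothesis of~(ii), we have $y_1=1+O(\delta)$, $y_2=1+O(\delta^2)$ and $y_3=O(\delta^4)$. So $\Delta=1+O(\delta)$ and $\zeta_1=2\delta\alpha\Delta$. Here $\alpha\in[0,1]$, with $\alpha=1$ if $y_1>y_2$ and $\alpha=0$ if $y_1<y_2$. Using~\eqref{eq:E2},
\[
\phi=(2\alpha-1)\delta+O(\delta^2),\qquad y_1-y_2=s-\phi+O(\delta^2).
\]
Up to errors $O(\delta^2)$, the case $y_1>y_2$ gives $s\ge\phi=\delta$, the case $y_1<y_2$ gives $s\le\phi=-\delta$, and the case $y_1=y_2$ gives $s=\phi\in[-\delta,\delta]$. This proves~(ii).

\emph{The case $c=-1$.} Take weight $1/\delta$ and
\[
\ell_1=a,\qquad\ell_2=\delta e_j,\qquad\ell_3=-\delta e_j,\qquad A'=-aa\tp .
\]
Then $\phi=\zeta_1-s=-y_1+O(\delta^5)$ and $\psi=\delta(\zeta_2-\zeta_3)$. We have $y_2,y_3=O(\delta r)$. If $y_1$ lies between them, then $y_1$ and $\Delta$ are $O(\delta r)$. Otherwise $|\Delta|=\delta|\zeta_1|=O(\delta r)$ by~\eqref{eq:E2}, and again $y_1=O(\delta r)$. Thus $\zeta=O(r)$, and~(i) follows.

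Under the hypothesis of~(ii), we have $y_2=\delta+O(\delta^3)$, $y_3=-\delta+O(\delta^3)$ and $\zeta_1=s-y_1+O(\delta^5)=O(\delta)$. If $y_3<y_1<y_2$, then $\zeta_1=0$ and $y_1=s+O(\delta^5)$, as required. If $y_1\ge y_2$, then
\[
\Delta=y_1+\sigma y_3\ge y_1-\delta-O(\delta^3)\ge-O(\delta^3).
\]
So $\zeta_1\ge-O(\delta^2)$ and $s\ge\delta-O(\delta^2)$. Moreover, either $y_1=y_2$ or $\Delta=\delta\zeta_1=O(\delta^2)$, and both give $y_1=\delta+O(\delta^2)$. The case $y_1\le y_3$ is symmetric.
\end{proof}

\subsection{The reduction}
Let $(q,\tau)$ be an instance of Theorem~\ref{thm:fghs}. Using vectors $a_\nu$ of the form $e_i$ and $(e_i+e_j)/2$, write $\nabla q(z)=b+\sum_\nu c_\nu(a_\nu\cdot z)a_\nu$ with all $c_\nu\neq0$. After scaling, assume that $\|b\|_\infty+\sum_\nu|c_\nu|\le1$ and $\tau\le1$. Put $\theta=\tau/2$ and
\[
\Phi(s)=b+\sum_\nu c_\nu\clip(a_\nu\cdot s)\,a_\nu .
\]
In the $\ell_\infty$ norm, $\Phi$ is bounded by $1$ and is $1$-Lipschitz. It equals $\nabla q$ on the box. It suffices to find $s\in\R^N$ such that, for some numbers $\omega_l\ge1$,
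\begin{equation}\label{eq:target}
\big|\omega_l(s_l-\clip s_l)+\theta\,\Phi_l(s)\big|\le\theta\tau/4\qquad\text{for all }l .
\end{equation}
Indeed, $z=\clip s$ then satisfies $\|s-z\|_\infty\le5\tau/8$. If $z_l>-1$, then $s_l\ge z_l$, so $\Phi_l(s)\le\tau/4$ and $\partial_lq(z)\le\tau$. The other condition is symmetric.

Choose a suitable $k=O(N)$ and split $[k]$ into three consecutive intervals, each of size at least $N$. For $j\in[k]$, let $Y(j)$ be the first $N$ indices of the interval that cyclically follows the interval of $j$. The sign $\rho_j$ of $l-j$ is the same for all $l\in Y(j)$.

Start with $A=\operatorname{diag}(1,\dots,k)$. For each $j$, regard $b$ and the $a_\nu$ as vectors supported on $Y(j)$, and add the following terms, which we say $j$ \emph{owns}:
\begin{itemize}
\item the matrix $\rho_j\theta\delta(be_j\tp+e_jb\tp)$;
\item for each $l\in Y(j)$, the gadget of Lemma~\ref{lem:gadget} with $(c,a)=(j-l,e_l)$;
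\item for each $\nu$, the gadget with $(c,a)=(\rho_j\theta c_\nu,a_\nu)$.
\end{itemize}
Apply Lemma~\ref{lem:sim} with $\eta=\delta^5$ and $C=2^{p(n)}$, which is legitimate because $n$ does not depend on $C$. Let $f$ be an $\epsilon$-eigenvector satisfying either bound of Theorem~\ref{thm:gap}. By parts~(a) and~(c) of the lemma, it gives an $\eta$-equilibrium $(x,y)$ with some multiplier $\mu$.

By Lemma~\ref{lem:gadget}(i), all added terms contribute $O(\delta)$ to~\eqref{eq:E1}. So $(j-\mu)x_j=O(\delta)$ for every $j$. Let $x_i$ be a coordinate of largest absolute value, and assume by symmetry that it is positive. Then
\[
\mu=i+O(\delta),\qquad x_l=O(\delta)\quad(l\ne i),\qquad x_i=1-O(\delta^2).
\]
Consider the rows of~\eqref{eq:E1} indexed by $Y(i)$. The terms owned by $j\ne i$ involve only the coordinates in $\{j\}\cup Y(j)$. If $i\notin Y(j)$, these coordinates are all $O(\delta)$, so the force is $O(\delta^2)$. If $i\in Y(j)$, then $Y(i)$ lies in the third interval and is disjoint from $\{j\}\cup Y(j)$, so these rows receive no force from $j$.

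The terms owned by $i$ are described by Lemma~\ref{lem:gadget}(ii). With $s=x|_{Y(i)}/\delta$, row $l\in Y(i)$ reads
\[
(l-i)\,\delta s_l+(i-l)\,\delta\clip s_l+\rho_i\theta\delta\,\Phi_l(s)=O(\delta^2).
\]
Dividing by $\rho_i\delta$, we get
\[
|l-i|\,(s_l-\clip s_l)+\theta\,\Phi_l(s)=O(\delta).
\]
Given any $\tilde f$ that is $\epsilon$-close to $f$, compute $\tilde x=x(\tilde f)$. Its largest coordinate in absolute value is the $i$-th, and $\tilde x|_{Y(i)}/(\delta\tilde x_i)=s+O(\delta^2)$ by Lemma~\ref{lem:sim}(b). For small $\delta$ this vector satisfies~\eqref{eq:target}, which completes the proof.\qed

\section{Proof of Theorem~\ref{thm:pls}}\label{sec:pls}
We use the standard $\PLS$-complete problem~\cite{JPY}: given circuits computing a successor $\Succ(\alpha)$ and a non-negative integer $\Val(\alpha)$ for binary strings $\alpha$, find a \emph{solution}, that is, a string with $\Val(\Succ(\alpha))\le\Val(\alpha)$. Fix a starting string $\alpha_0$. We may assume that neither $\alpha_0$ nor $\Succ(\alpha_0)$ is a solution.

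\subsection{A sublevel set that follows a computation}
\begin{lemma}\label{lem:worm}
One can compute in polynomial time a quadratic $q$ on $[-1,1]^N$, with $N+1$ suitable, and a vertex $z_0$ of the cube, with the following properties. Let $\Omega=\{z\in[-1,1]^N:q(z)\le q(z_0)+2\}$. Every $\frac14$-KKT point in $\Omega$ is a vertex that encodes a solution. If it is joined to $z_0$ by a path in $\Omega$, it encodes the first solution in the sequence $\alpha_0,\Succ(\alpha_0),\dots$.
\end{lemma}
\begin{proof}
\emph{States.} Take a circuit of fan-in at most two that computes $\Succ(\alpha)$ and $\Val(\alpha)$, and whose last node tests whether $\Val(\Succ(\alpha))>\Val(\alpha)$. List its $T$ nodes in topological order. Place five copies around a cycle of $5T$ \emph{cells}, and let each input node copy the corresponding bit of $\Succ$ from the preceding copy. The predecessors of each cell then lie among the $2T$ cells before it.

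A \emph{symbol} of a cell is an assignment of bits to its predecessors, and it determines the cell's output. In the last cell $\beta_b$ of each copy $b$, keep only the symbols with output $1$. We use one Boolean variable for each symbol of each cell, indicating whether that symbol is active. Let $n_i$ be the number of active symbols of cell $i$, and let $\nu=\sum_in_i$. Two symbols \emph{conflict} if they belong to the same cell, or if one assigns to a predecessor a bit different from the output given by the other. A state is \emph{valid} if no active symbols conflict and the occupied cells form one arc of $2T$ or $2T+1$ cells. Define
\[
\Pi=(N^2+2)\cdot\#\{\text{active conflicting pairs}\}+(\nu-2T)(\nu-2T-1)+\Big(\nu-\sum_in_in_{i+1}-1\Big).
\]
Without conflicts, the last bracket is the number of arcs minus one, or $-1$ if all cells are empty or all are occupied. Hence $\Pi=0$ on valid states and $\Pi\ge1$ on all others. To make $N+1$ suitable, add dummy variables, which must be zero in a valid state, and add their sum to $\Pi$.

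\emph{Moves.} A \emph{forward move} fills the cell after the head of an arc of length $2T$, or empties the tail of an arc of length $2T+1$. Any two valid states that differ in one variable are related by a forward move in one direction. A valid state has at most one forward move, since the predecessors of the next cell are all occupied and determine its symbol. A state with no forward move is a \emph{sink}. At a sink, the next cell is some $\beta_b$ and its test fails, so the input of copy $b$ is a solution.

Let $V_b$ be the linear function of the variables that reads $\Val$ in binary from copy $b$, with empty cells read as zero. Let $o(i)\in\{0,\dots,T-1\}$ be the distance to cell $i$ from the last $\beta_b$ at or before it. Define the quadratic function
\[
\Psi=2T\sum_b(n_{\beta_b}-n_{\beta_{b+1}})V_b+2\sum_io(i)\,n_i(1-n_{i+1})-\nu .
\]
In a valid state the factor $n_{\beta_b}-n_{\beta_{b+1}}$ equals $1$ exactly when the head lies in $[\beta_b,\beta_{b+1})$, and then copy $b$ is fully occupied. If the factor is $-1$, then copy $b$ is empty and $V_b=0$. So $\Psi=2TV_b+2o(\text{head})-\nu$, where $b$ is the most recently completed copy.

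A forward move that does not complete a copy raises $\Psi$ by $1$. When a move completes copy $b+1$, copies $b$ and $b+1$ are both occupied, and the test of copy $b$ gives $V_{b+1}\ge V_b+1$. So $\Psi$ rises by at least $2T-2(T-1)-1=1$.

It follows that each component of the graph of valid states has exactly one sink. Also, no two-dimensional face of the cube has four valid corners, because the corner with least $\Psi$ would have two forward moves. Let $z_0$ be the state in which copies $1$ and $2$ hold the computations on $\alpha_0$ and $\Succ(\alpha_0)$. The sink of its component encodes the first solution in the sequence.

\emph{The quadratic.} Extend $\Pi$ and $\Psi$ multilinearly, identifying the variables with $(1+z_i)/2$. Let $\Lambda\ge1$ bound the sum of the absolute coefficients of $\Psi$ in the $0/1$ variables. Put $K=2^{N+5}\Lambda$ and $q=K\Pi-\Psi$. On $\Omega$ we have $\Pi(z)\le4\Lambda/K=2^{-N-3}$.

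The value $\Pi(z)$ is the expectation of $\Pi$ under independent rounding of $z$, and a nearest vertex has probability at least $2^{-N}$. So all nearest vertices of a point of $\Omega$ are valid. They form a face, and so lie in one component. This component is locally constant on $\Omega$, and hence constant along paths.

It remains to show that a $\frac14$-KKT point $z\in\Omega$ is a sink. Let $v$ be a nearest vertex, and use the coordinates $t_i=|z_i-v_i|/2\le1/2$. The KKT conditions give $\partial q/\partial t_i\ge-1/2$ for all $i$, and $\partial q/\partial t_i\le1/2$ if $t_i>0$. Write $v^i$ and $v^{ij}$ for $v$ with the indicated coordinates flipped.

If $v^i$ is invalid, then $\partial\Pi/\partial t_i\ge2^{1-N}-2\Pi(z)\ge2^{-N}$. So $\partial q/\partial t_i\ge31\Lambda$, and $t_i=0$. Only directions with $v^i$ valid remain. For these,
\[
\frac{\partial q}{\partial t_i}=\Psi(v)-\Psi(v^i)+\sum_{j\ne i}\big(K\,\Pi(v^{ij})-\Psi_{ij}\big)t_j ,
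\]
where the sum is over the remaining directions and $|\Psi_{ij}|\le\Lambda$. Each $v^{ij}$ here is invalid, so the sum is non-negative. If $v^i$ precedes $v$, the derivative is at least $1$, and so $t_i=0$. If $v$ had a forward move, all other $t_j$ would now vanish, and the derivative in that direction would be at most $-1$. This is impossible, so $z=v$ is a sink.
\end{proof}

\subsection{Hardness}
Take $q$ and $z_0$ from Lemma~\ref{lem:worm}, and let $\theta>0$ be small. We define a network on $x=(x_0,\dots,x_N)$. Write $t=x_0$ and $s_i=x_i/\theta$. For each $i\in[N]$ take a triple of weight $1$ whose ports have linear forms $s_i$, $t$ and $-t$. All stiffnesses are $\theta^{-9}$. With $\hat q(s,t)=t^2q(s/t)$, choose $A$ so that
\[
x\tp Ax=\theta\,\hat q(s,t)-N(1-\sigma)^2t^2 .
\]
When its ports equal their linear forms, the $i$-th triple has energy $(\max\{|s_i|,|t|\}-\sigma|t|)^2$. This equals $(1-\sigma)^2t^2$ if $|s_i|\le|t|$, and otherwise exceeds it by at least $(|s_i|-|t|)^2$.

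Apply Lemma~\ref{lem:sim} with $C=1$ and $\eta=\theta^4$. Part~(a), applied to $x=(1,\theta z_0)$ with the ports equal to their forms, gives $f_0$ with
\[
mR(f_0)\le B+\theta q(z_0)+O(\theta^3).
\]

\paragraph{Vectors with small Rayleigh quotient.}
Let $f$ be admissible with $R(f)\le R(f_0)+\epsilon$. Since $m\epsilon\le\eta$, part~(b) applies. After scaling to $|x|=1$,
\[
\En(x,y)-\eta\le\mu\le\theta q(z_0)+O(\theta^3).
\]
We have $s=O(1/\theta)$, so $x\tp Ax\ge-O(1/\theta)$. The stiffnesses therefore force each port to be within $O(\theta^4)$ of its form. Replacing the ports by their forms changes $Q_\T$ by $O(\theta^3)$. With $h=\max_i\max\{|s_i|-|t|,0\}$, we obtain
\[
\theta\,\hat q(s,t)+h^2\le\mu+O(\theta^3)\le\theta q(z_0)+O(\theta^3).
\]
Thus $h^2=O(\theta)(1+h^2)$. It follows that $h=O(\sqrt\theta)$, $t^2=1-O(\theta^2)$ and $\mu=O(\theta)$. The point $z(f)=\clip(s/t)$ depends continuously on $f$, is invariant under scaling, and satisfies
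\begin{equation}\label{eq:sub}
q(z(f))\le q(z_0)+O(\sqrt\theta).
\end{equation}

\paragraph{Eigenvectors.}
Suppose also that $f$ is an $\epsilon$-eigenvector. By symmetry assume $t>0$, and write $z=z(f)$. Let $y_1,y_2,y_3$ be the ports of the $i$-th triple, and let $\zeta_1$ be the entry of $\zeta$ at the first of them. Row $i$ of~\eqref{eq:E1} gives
\[
\partial_iq(z)=-2\zeta_1/\theta+O(\sqrt\theta).
\]
If $z_i>-1+\theta$, then $y_3$ is the unique minimum of the triple. So $\zeta_1$ is a fraction in $[0,1]$ of a quantity that is at least $y_2+\sigma y_3\ge-O(\theta^4)$. Hence $\partial_iq(z)\le O(\sqrt\theta)$. Symmetrically, $z_i<1-\theta$ implies $\partial_iq(z)\ge-O(\sqrt\theta)$.

Move every coordinate that is within $\theta$ of $\pm1$ to that value. For small $\theta$, the result $z'$ is a $\frac14$-KKT point, and by~\eqref{eq:sub} the segment from $z$ to $z'$ lies in $\Omega$. By Lemma~\ref{lem:worm}, $z'$ is a vertex encoding a solution. Its coordinates are the signs of $x_i/x_0$, which can be read from any vector $\epsilon$-close to $f$. This proves $\PLS$-hardness.

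\paragraph{The limit of the diffusion.}
Take a machine running in polynomial space, which halts within $2^r-1$ steps for a polynomial $r$ and then keeps its configuration. Let $\alpha$ consist of a configuration and an $r$-bit counter, and let $\Val$ be the counter. Let $\Succ$ perform one step and increment the counter, unless the counter is full. The first solution after the initial configuration is reached in exactly $2^r-1$ steps, so it lies in a known one of the five copies. A known coordinate $i$ of the corresponding sink records whether the machine accepts.

Consider any diffusion from $f_0$. By Theorem~\ref{thm:conv}, its normalisation converges to an eigenvector $u_\infty$, and its Rayleigh quotient never exceeds $R(f_0)$. So the coordinate $x_0$ never vanishes and stays positive, including in the limit. By~\eqref{eq:sub}, $z(\cdot)$ traces a path in $\Omega$ from $z_0$ to $z(u_\infty)$. Lemma~\ref{lem:worm} now identifies $z'$ as the sink above. At the first port $v$ of the $i$-th triple, $u_\infty(v)$ is a positive multiple of $s_i+O(\theta^4)=z'_i+O(\sqrt\theta)$. Its sign decides whether the machine accepts, which proves the second statement.

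\subsection{Membership in \texorpdfstring{$\PLS$}{PLS}}
Put $\G(f)=D^{-1}\A(f)-R(f)f$, and let $\rho>0$ be much smaller than $\epsilon$. Consider a rational admissible $f$ with $1/2\le\|f\|_\infty\le2$. Group its values into classes by chaining gaps of size at most $\rho$, and replace each class by its weighted mean. The result $\bar f$ is admissible and within $n\rho$ of $f$ in every coordinate. The element $g^*$ of least weighted norm in $\G(\bar f)$ is computed by convex quadratic programming. If $\nw{g^*}\le\epsilon\nw{\bar f}$, then $\bar f$ is an $\epsilon$-eigenvector with $R(\bar f)\le R(f)+O(\rho)$.

Otherwise, use that $\ip{g^*}g\ge\nw{g^*}^2$ for all $g\in\G(\bar f)$. If $\|f'-f\|_\infty\le\rho/2$, then $S_{f'}(e)\subseteq S_{\bar f}(e)$ and $I_{f'}(e)\subseteq I_{\bar f}(e)$ for every $e$. So every $g\in\G(f')$ is within $O(\rho)$ of $\G(\bar f)$, and $\ip{g^*}g\ge\nw{g^*}^2/2$. By~\eqref{eq:proj}, the derivative of $R$ along a segment in direction $-g^*$ is almost everywhere $-2\ip{g^*}g/\nw{f'}^2$, where $f'$ is the current point and $g\in\G(f')$. Moving an $\ell_\infty$ distance $\rho/2$ from $f$ in this direction preserves admissibility and lowers $R$ by at least $2^{-\poly}$.

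Rescale the new vector and round it to a sufficiently fine grid, subtracting the weighted mean if $\sigma=-1$. This keeps half of the decrease. We obtain a polynomial-time improving step for a potential with polynomially many bits. Send every invalid grid point, and every grid point with $R>R(f_0)+\epsilon/2$, to a rounding of the rescaled $f_0$. Then each local optimum yields an $\epsilon$-eigenvector with $R\le R(f_0)+\epsilon$. This completes the proof of Theorem~\ref{thm:pls}.\qed

\section{Concluding remarks}
Edges of rank three already give the hypergraph Laplacian the largest possible spectrum, and they let its diffusion simulate polynomial-space computation. Efficient spectral algorithms for general weighted hypergraphs should therefore aim for small Rayleigh quotients or moderate residuals, rather than accurate eigenvectors.

Our reductions use weights with polynomially many bits, and we have not proved hardness for unweighted hypergraphs. We also leave open whether some non-constant eigenvector of $\mathbf L_H$, with no restriction on its eigenvalue, can be found in polynomial time, and what the exact maximum number of eigenvalues of $\mathbf J_H$ is.

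\end{document}
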